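# Berry's conjecture and an entropy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In any dimension, an ergodic ensemble of waves with Berry's correlations and a weak fourth-moment bound is the sum of a Gaussian wave and an independent wave that carries only $O(\log R)$ information in a ball of radius $R$. Berry's ensemble is therefore singled out by far less than maximal entropy.

---

When an ensemble is chosen by maximizing entropy, one would like to know how much depends on the maximum being attained. Usually a great deal does, but some constraints leave little to choose. Foiaș and Strătilă [1] found, for example, that an ergodic process with a continuous spectral measure on a Kronecker set must be Gaussian. Such spectra are extremely thin, and their correlations do not decay. Our aim is to establish a related rigidity for the decaying correlations in Berry's conjecture [2].

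We work in $D\ge2$ dimensions, with time-reversal symmetry and unit wave number. A *wave* is a real stationary random solution of $\nabla^2\psi+\psi=0$ on $\mathbb R^D$ with finite variance. Waves arise as limits of high-lying eigenfunctions magnified about a random point [3,4]. Berry's conjecture says that for a chaotic system the limit is Gaussian, with
$$\mathbb E\,\psi(x)\psi(y)=\int_S e^{ik\cdot(x-y)}\,d\sigma(k),\tag{1}$$
where $\sigma$ is the uniform probability measure on the unit sphere $S$.

Jarzynski [5] obtained this ensemble formally, by maximizing entropy subject to Berry's correlations. On trees, Backhausz and Szegedy [6] and Dembo and McKenzie [7] proved that the Gaussian wave uniquely maximizes an entropy functional, and that eigenvector processes arising from random graphs attain the maximum. These arguments identify the maximizer. We consider ensembles whose entropy may lie far below the maximum.

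We assume ergodicity, which equates ensemble averages with spatial averages, and one moment bound. Fix a smooth $\chi\ge0$ supported in $(-1,1)$ whose integer translates sum to one. For dyadic $\delta\le1$ and $a\in\mathbb Z^D$, let $\psi_a$ be the result of applying the Fourier multiplier $\prod_j\chi(k_j/\delta-a_j)$ to $\psi$. We require that, for some $K,\gamma>0$ and all such $\delta$,
$$\sum_a\mathbb E|\psi_a|^4\le K\delta^{D-2+\gamma}.\tag{2}$$
Berry's wave has $\gamma=1$, so (2) lets the kurtosis of a narrow beam grow almost like $1/\delta$.

Let $\|\cdot\|_R$ be the root-mean-square norm on the ball $B_R$. The least error in describing $\psi$ there with $b$ units of information is
$$\mathcal E_\psi(R,b)=\inf_{\mathcal C\subset L^2(B_R),\ \log|\mathcal C|\le b}\ \mathbb E\min_{u\in\mathcal C}\|\psi-u\|_R^2 .$$
Call $\psi$ *logarithmic* if for each $\epsilon>0$ there is an $M$ with $\mathcal E_\psi(R,M\log R)\le\epsilon$ for all large $R$. This is polynomial complexity in the sense of slow entropy [8]. Berry's wave, by contrast, requires $b\gtrsim R^{D-1}$.

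**Theorem.** *An ergodic wave $\psi$ satisfying (1) and (2) has the law of $g+h$, where $g$ is a Gaussian wave and $h$ is an independent, ergodic, logarithmic wave. Consequently:*

*(a) $\mathcal E_\psi(R,b)\to\mathbb Eg^2$ as $R\to\infty$ whenever $\log R\ll b\ll R^{D-1}$.*

*(b) $\psi$ is Berry's wave if and only if $\mathcal E_\psi(R,M\log R)\to1$ for every $M$.*

*(c) Any ergodic wave satisfying (1) is Berry's wave if, for every $p<\infty$ and all test functions $u$,*
$$\Big\|\int\psi u\Big\|_{L^p}\le C_p\Big\|\int\psi u\Big\|_{L^2},\tag{3}$$
*whatever the constants $C_p$.*

The proof has three parts. First, we show that a vector-valued wave that decorrelates has nonrandom intensity; here the geometry of the sphere is essential. Next, we deduce that information removed from a wave in many small steps adds up to a Gaussian wave. Finally, we show that a wave permitting no small step has a short description.

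We begin with vector-valued waves. A *bundle* is a measurable family of separable complex Hilbert spaces over a standard probability space $X$ with a measure-preserving action $T_x$ of $\mathbb R^D$. Its space $H$ of square-integrable sections carries a strongly continuous unitary group $U_x=e^{ix\cdot P}$ with $\langle U_xw,U_xw'\rangle=\langle w,w'\rangle\circ T_x$. Here $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are taken in the fibre, so they are random variables. We write $w(x)=U_xw$, and regard a random variable $\Phi$ as the stationary field $\Phi\circ T_x$. Let $\mathcal A$ be the algebra of bounded operators commuting with $U$ and with $L^\infty(X)$.

A *vector wave* is a section $v$ whose spectral measure lives on $S$. Suppose it obeys (2). The rank-one operator $v\otimes\bar v$ is then a square-integrable section of Hilbert–Schmidt operators, whose spectral measure has Fourier transform $\mathbb E|\langle v(x),v\rangle|^2$. Call $v$ *decorrelated* if this measure has no atom at zero.

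If $B$ commutes with $L^\infty(X)$ and $w,w'$ are vector waves, the Helmholtz equation gives
$$\operatorname{div}_x\big[\langle BPw(x),w'(x)\rangle+\langle Bw(x),Pw'(x)\rangle\big]=0.\tag{4}$$

**Lemma 1.** *If $v$ obeys (2), the spectral measures of $v\otimes\bar v$ and $|v|^2$ give mass at most $CK\rho^\gamma$ to $\{0<|\xi|\le\rho\}$. The spectral measure of $v$ charges no compact submanifold of dimension at most $D-2$.*

*Proof.* The frequencies of $v_a\otimes\bar v_b$ are $\xi=k-k'$, with $k,k'\in S$ within $C\delta$ of $\delta a,\delta b$. Since $\xi\cdot k=|\xi|^2/2$, those with $|\xi|\le\delta$ satisfy
$$|a-b|\le C,\qquad|\xi\cdot\delta a|\le C\delta|\xi|.\tag{5}$$
A given $\xi\ne0$ allows only $O(\delta^{2-D})$ such terms. By Cauchy–Schwarz, the shell $\delta/2<|\xi|\le\delta$ has mass at most $C\delta^{2-D}\sum_a\mathbb E|v_a|^4\le CK\delta^\gamma$. Now sum over shells. The same argument applies to $|v|^2$.

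The submanifold meets $O(\delta^{2-D})$ cubes of side $\delta$, so its mass is at most $C(\delta^{2-D}\sum_a\mathbb E|v_a|^4)^{1/2}\to0$. ∎

**Lemma 2.** *If a bundle has a nonzero decorrelated vector wave $v$ obeying (2), there are self-adjoint $A_1,\dots,A_D\in\mathcal A$, not all zero, with $\sum_jA_jP_jw=0$ for every vector wave $w$.*

*Proof.* For dyadic $R$ and $e\in\{0,1\}^D$, let $G_R^e$ be the average of $v(x)\otimes\bar v(x)$ over the integer points of $R(e+[0,1)^D)$. All frequencies satisfy $|\xi|\le2<\pi$, so Lemma 1 gives $\mathbb E\operatorname{Tr}(G_R^0)^2\le CR^{-c}$ for some $c>0$. By Jensen's inequality, the entropy $s(R)=-\mathbb E\operatorname{Tr}G_R^0\log G_R^0$ is at least $c'\log R-C$. Hence $s(2R)-s(R)$ stays above a positive constant along a sequence $R\to\infty$.

For matrices $0\le G\le mG'$ we have
$$\operatorname{Tr}G(\log G-\log G')\le m\|G-G'\|_1.$$
Indeed, the derivative $L(Y)=\int_0^\infty(G'+t)^{-1}Y(G'+t)^{-1}dt$ of the logarithm satisfies $0\le L(G)\le m$. Operator concavity bounds the left side by $\operatorname{Tr}GL(G-G')=\operatorname{Tr}L(G)(G-G')$.

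Since $G_{2R}^0$ is the average of the $G_R^e$, it follows that
$$s(2R)-s(R)\le\sum_e\mathbb E\|G_R^e-G_{2R}^0\|_1 .$$
For some fixed $e$, therefore, $\mathbb E\|G_R^e-G_R^0\|_1\ge c''>0$ along a subsequence. Put $B_R=\operatorname{sign}(G_R^e-G_R^0)$. Passing to a further subsequence, define the weak operator limits
$$A(\varphi)=\lim_R\int\varphi(y)\,U_{-Ry}B_RU_{Ry}\,dy$$
for real test functions $\varphi$. They lie in $\mathcal A$, because conjugation by $U_x$ shifts $\varphi$ by only $x/R$.

The functions $\mathbb E\langle B_Rv(x),v(x)\rangle$ are uniformly bounded and have frequencies $|\xi|\le2$. By Poisson summation, their averages against $\varphi(x/R)$ over $\mathbb Z^D$ and over $\mathbb R^D$ agree asymptotically. Thus $A(\varphi)\neq0$ when $\varphi$ is a smooth mean-zero approximation to the difference of the indicators of the two cubes. Such a $\varphi$ is a sum of derivatives of test functions. So for some $\varphi_0$ the operators $A_j=A(\partial_j\varphi_0)$ are not all zero.

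Testing (4), with $B=B_R$, against $\varphi_0(x/R)$ gives in the limit $\mathbb E\langle\sum_jA_jP_jw,w'\rangle=0$. Take $w'=\sum_jA_jP_jw$. ∎

We also need an inequality of multilinear Kakeya type. Its proof follows the heat-flow method of Bennett, Carbery and Tao [9]. Related estimates for divergence-free fields appear in [10].

**Lemma 3.** *For every basis $u_1,\dots,u_D$ of unit vectors there are $\eta,\epsilon,C>0$ with the following property. Let $J_1,\dots,J_D$ be stationary, integrable, divergence-free vector fields on an ergodic system, with $J_i$ in the cone of angle $\eta$ about $u_i$. Then*
$$\mathbb E\prod_i|J_i|^{(1+\epsilon)/D}\le C\prod_i(\mathbb E|J_i|)^{(1+\epsilon)/D}.$$

*Proof.* Add a small multiple of $u_i$ to $J_i$, to be removed at the end, and evolve each field by the heat equation. This preserves the hypotheses. Split $J_i$ into components parallel and perpendicular to $u_i$, and put
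$$\ell_i=(J_{i\parallel}^2-|J_{i\perp}|^2)^{1/2},\qquad n_i=J_i/\ell_i,\qquad s_i=\nabla\log\ell_i,\qquad F=\prod_i\ell_i^\alpha .$$
Then $n_i$ lies on a hyperboloid. With $|\cdot|_h$ its hyperbolic metric, differentiation gives
$$(\partial_t-\nabla^2)F=\alpha F\Big[\sum_i\big(|s_i|^2+|\nabla n_i|_h^2\big)-\alpha\Big|\sum_is_i\Big|^2\Big].$$
Vanishing divergence means $n_i\cdot s_i=-\operatorname{div}n_i$, so $|\nabla n_i|_h^2\ge c(n_i\cdot s_i)^2$. The form
$$\sum_i|s_i|^2-\frac1D\Big|\sum_is_i\Big|^2+c\sum_i(n_i\cdot s_i)^2$$
vanishes only if the $s_i$ coincide and are orthogonal to every $n_i$. For small $\eta$ it is therefore uniformly positive definite. Hence $F$ is a nonnegative supersolution for some $\alpha=(1+\epsilon)/D$.

It follows that $F(t)\ge e^{(t-t_0)\nabla^2}\min(F(t_0),m)$ for every $m$. As $t\to\infty$, the ergodic theorem bounds $\mathbb E\min(F(t_0),m)$ by the value of $F$ at the constant fields $\mathbb EJ_i$. Let $m\to\infty$ and $t_0\to0$, and use $\ell_i\asymp|J_i|$. ∎

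**Lemma 4.** *If $X$ is ergodic and $v$ is a decorrelated vector wave obeying (2), then $|v|^2$ is constant.*

*Proof.* We first establish a representation
$$|v|^2=\int f_z\,\nu(dz).\tag{6}$$
Here $\nu$ is finite, each $f_z\ge0$ is invariant under translations parallel to a unit vector $n(z)$, and $\nu\{n(z)=\pm n\}=0$ for every fixed $n$.

For each rational open ball $\tau\subset\mathbb R^D$, let $H(\tau)$ consist of the sections with spectrum in $S\cap\tau$. Let $Q_\tau$ project onto the closed span of $L^\infty(X)H(\tau)$. This span is invariant under $U$, $L^\infty(X)$ and $\mathcal A$, so $Q_\tau$ is central in $\mathcal A$. Let $Q$ be the joint spectral measure of these projections, on the space of binary families $z=(z_\tau)$. Define the closed set
$$\Sigma(z)=\{k\in S:\ z_\tau=1\text{ for all }\tau\ni k\}.$$
Since $(1-Q_\tau)H(\tau)=0$, the joint spectral measure of $(Q,P)$ at $v$ is carried by $\{k\in\Sigma(z)\}$. Thus
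$$n(Q)\cdot Pv=0\quad\text{for every bounded measurable }n(z)\perp\Sigma(z).\tag{7}$$

Choose measurably a basis $k_1(z),\dots,k_d(z)\in\Sigma(z)$ of the span of $\Sigma(z)$, and complete it with an orthonormal basis of the orthogonal complement. Partition the space of $z$ into countably many sets $Z$ on which $d$ is constant and $k_i(z)\in\tau_i\subset B(u_i,r)$. Here $(u_i)$ is a fixed basis of unit vectors, and $r$ is as small as we wish in terms of it. Note that $Q(Z)\le Q_{\tau_i}$ for $i\le d$.

Suppose that $d=D$ and $Q(Z)v\ne0$. Apply Lemma 2 to the bundle $Q(Z)H$, and let $a=\max\|A_j\|>0$. On the invariant subspace $Q(Z)H(\tau_i)$, the relation $A\cdot P=0$ gives $\|u_i\cdot A\|\le Dra$. The spectral subspace of $u_i\cdot A$ for $[-Dra,Dra]$ is closed under multiplication by $L^\infty(X)$, so it is all of $Q(Z)H$. This holds for every $i$, which is impossible for small $r$. We may therefore assume $d<D$.

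For $i\le d$, choose $w_{i1},w_{i2},\dots$ spanning $H(\tau_i)$, with square-summable norms. Let $W(x)=(1+r|x|)^{-D-1}$. For Borel $Y\subset Z$ put
$$I_i(Y)=W*\sum_m|Q(Y)w_{im}|^2,\qquad J_i(Y)=W*\sum_m\operatorname{Re}\langle Q(Y)Pw_{im},w_{im}\rangle .$$
For $i>d$ put
$$I_i(Y)=|Q(Y)v|^2,\qquad J_i(Y)=\langle Q(Y)k_i(Q)v,v\rangle .$$
These currents are divergence-free by (4) and (7).

They also satisfy $|J_i-u_iI_i|\le CrI_i$. For $i>d$ this is immediate. For $i\le d$, the operator $P-u_i$ acts on $H(\tau_i)$ by convolution with a kernel $q$ such that $\int|q(y)|(1+r|y|)^{D+1}dy\le Cr$. It therefore has norm at most $Cr$ in $L^2(W)$, and Cauchy–Schwarz gives the claim. So Lemma 3 applies.

Each $I_i$ is a random measure on $Z$, and $I_D\ll I_i$ almost surely. To see this for $i\le d$, note that $I_i(Y)=0$ forces $Q(Y)w_{im}=0$ in the given fibre, by continuity in $x$. The vectors $w_{im}$ span the fibre of $Q_{\tau_i}H$, so $Q(Y)$ vanishes there. Hence the geometric mean $I$ of the $D$ measures is equivalent to $I_D$.

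With $\lambda=\sum_i\mathbb EI_i$, Hölder's inequality and Lemma 3 give
$$\mathbb E\sum_YI(Y)^{1+\epsilon}\lambda(Y)^{-\epsilon}\le C\lambda(Z)$$
for every finite partition of $Z$. The sum increases under refinement. Along a generating sequence of partitions, the densities $I(Y)/\lambda(Y)$ are thus almost surely bounded in $L^{1+\epsilon}(\lambda)$, and $I\ll\lambda$.

Consequently $|Q(dz)v|^2=f_z\,\nu(dz)$, where $\nu=\mathbb E|Q(\cdot)v|^2$. Set $n=k_D$. The field $\int_Yn(z)f_z\,d\nu$ is divergence-free for every $Y$, so $n(z)\cdot\nabla f_z=0$ for almost every $z$. By (7), the part of $v$ with $n(z)=\pm n$ has spectrum in $S\cap n^\perp$, and it vanishes by Lemma 1. This proves (6).

The integrals $\int\min(f_z,m)\,d\nu$ converge to $|v|^2$ in $L^2$, and each integrand has spectrum in $n(z)^\perp$. We conclude:

(∗) *$|v|^2$ is orthogonal to every $\Phi\in L^2(X)$ whose spectral measure charges at most one hyperplane through the origin.*

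Now suppose that $|v|^2$ is not constant. Take a subspace $V$, of least dimension $d$, such that the spectral projection $\Phi$ of $|v|^2$ onto $V\setminus\{0\}$ is nonzero. The spectral measure of $\Phi$ charges no proper subspace of $V$. By (∗), $d<D$.

Let $X'$ be the factor of $V^\perp$-invariant events, and let $P'$ be the component of $P$ in $V^\perp$. Regard $H$ as a bundle over $X'$, with inner product $\mathbb E[\langle\cdot,\cdot\rangle\mid X']$. Let $(y,t)\in V\times\mathbb R$ act by $U_ye^{it|P'|}$. Functions of $P'$ commute with $L^\infty(X')$, so $t$ acts trivially on $X'$, which is ergodic. In this bundle $v$ is a vector wave in dimension $d+1$. We check the two hypotheses.

To verify (2), divide $V^\perp$ into cubes of side $\delta$. The corresponding spectral projections of $P'$ split each new frequency piece $\tilde v_c$ into $O(\delta^{d+1-D})$ parts, orthogonal in every fibre. Each part comes from $O(1)$ old pieces $v_a$ by an operator uniformly bounded in $L^4$, and each $a$ occurs $O(1)$ times altogether. Hence
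$$\sum_c\mathbb E|\tilde v_c|^4\le C\delta^{d+1-D}\sum_a\mathbb E|v_a|^4\le CK\delta^{(d+1)-2+\gamma}.$$

To verify decorrelation, let $G\ge0$ be the invariant part of the new $v\otimes\bar v$. It commutes with $|P'|$. For a spectral projection $p$ of $|P'|$, the variable $\operatorname{Tr}Gp$ is invariant, hence constant, and is at most $\mathbb E|pv|^2$. So $\operatorname{Tr}G^2\le\sum_p(\mathbb E|pv|^2)^2$ for any partition of the line into intervals. This tends to zero under refinement, since by Lemma 1 no level set of $|k'|$ on $S$ is charged.

Thus (∗) holds in the new bundle. The only hyperplane of $V\times\mathbb R$ charged by $\Phi$ is $V$. Hence $\Phi$ is orthogonal to $\mathbb E[|v|^2\mid X']$, which contradicts its definition. ∎

We turn to the removal of information. Call a wave *admissible* if it obeys (2) and its spectral measure is at most $\sigma$. Let $f$ be admissible and defined on an ergodic system $(X,\mu)$. We always take $X$ Polish, with the action and the map $\omega\mapsto f_\omega$ continuous. Families of waves with bounded variance are tight, by elliptic regularity.

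A *step of size $\theta$* is a stationary ergodic random probability measure $\pi$ on $X$, with $\mathbb E\pi=\mu$, such that the covariance $\Gamma_\pi(x,y)$ of $f$ under $\pi$ satisfies
$$\mathbb E\Gamma_\pi(0,0)=\theta,\qquad\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}\mathbb E\Gamma_\pi(0,x)^2dx=0.\tag{8}$$
The step produces the wave $\int f\,d\pi$ on the ergodic system of $\pi$. This wave is admissible by Jensen's inequality, and its variance is $\mathbb Ef^2-\theta$.

Repeating the operation gives a chain $f=f_0,\dots,f_N$. We couple its members by drawing $\omega_N$ from the last system and then drawing each $\omega_{j-1}$ from the measure $\omega_j$. The chain is then a reverse martingale.

**Lemma 5.** *For a sequence $\kappa\to0$, take finite chains starting at $f$ with step sizes $\theta_j\le\kappa$. Along a subsequence, $(f_0-f_N,f_N)$ converges in law to a pair of independent waves. The first is Gaussian, with variance $\lim\sum_j\theta_j$.*

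*Proof.* Put $d_j=f_{j-1}-f_j$. If $u\in L^4$ depends only on $\omega_j,\dots,\omega_N$, the autocorrelation of $d_ju$ is $\mathbb E[\Gamma_{\omega_j}(0,x)u(0)u(x)]$. By (8), $d_ju$ has zero invariant part.

Let $L$ be a real finite linear combination of translations, and put $\zeta_j=Ld_j$. It follows that $\zeta_j\zeta_l$ has zero invariant part for $j\ne l$. Also
$$\zeta_j^2=(Lf_{j-1})^2-(Lf_j)^2-2\zeta_jLf_j$$
has constant invariant part, because $f_{j-1}$ and $f_j$ are each ergodic.

By Burkholder's inequality, the vector wave $(d_1,\dots,d_N)$ obeys (2) uniformly in $\kappa$. Let $\Gamma_\kappa(x,y)=\sum_jd_j(x)d_j(y)$, and let $\varphi_R$ be the Gaussian density of width $R$. Since $\sum\theta_j^2\le\kappa$, Lemma 1 gives
$$\int\varphi_R(x)\,\mathbb E\Gamma_\kappa(0,x)^2dx\le\kappa+CR^{-\gamma},\qquad\operatorname{Var}\Big(\varphi_R*\sum_j\zeta_j^2\Big)\le C_LR^{-\gamma}.\tag{9}$$

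The kernels $\Gamma_\kappa$ are tight. A subsequential limit is a stationary positive semidefinite kernel, and so equals $\langle v(x),v(y)\rangle$ for a vector wave $v$. By Fatou's lemma, (2) and (9) pass to the limit. On almost every ergodic component, $v$ is therefore decorrelated. It also obeys (2) there with exponent $\gamma/2$, because $\sum_\delta\delta^{2-D-\gamma/2}\sum_a|v_a|^4$ is integrable.

Both properties pass to $Lv$, so Lemma 4 shows that $|Lv|^2$ is translation invariant. The second bound in (9) then makes it nonrandom. Thus $\sum_j\zeta_j^2$ converges in probability to a constant.

Now divide the indices into at most $m+1$ blocks, each with $\sum\theta_j\le1/m+\kappa$. The same argument applies to each block. Along further subsequences, each block sum of $\zeta_j^2$ tends to a constant at most $C_L/m$. Since $m$ is arbitrary, $\max_j|\zeta_j|\to0$ in probability.

McLeish's theorem [11] states that a sum of martingale differences is asymptotically normal if their maximum is bounded in $L^2$ and tends to zero in probability, and their squares sum to a constant in probability. These conditions hold here. They persist if the law is reweighted by a uniformly bounded density depending on $\omega_N$, which gives independence. The variances converge because fourth moments are bounded. ∎

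It remains to understand a wave for which no suitable step exists. Following an idea of Ratner [12], we extract joinings from orbits that start close together and then separate. Velocity averaging [13] shows that the separation cannot be abrupt, much as in De Giorgi's intermediate-value arguments for kinetic equations [14].

**Lemma 6.** *If an admissible wave $f$ on an ergodic system has no step with size in $(\kappa/2,\kappa)$, then $\mathcal E_f(R,M\log R)\le\kappa$ for some $M$ and all large $R$.*

*Proof.* Fix $\kappa/2<r_0^2<r^2<\kappa$. Let $\phi>0$ be a Schwartz probability density with Fourier support in the unit ball, and put $\phi_\rho(x)=\rho^D\phi(\rho x)$.

For $\Phi\in L^1$ and $|\varphi(y)|\le C(1+|y|)^{-D-1}$, the averages $\int\varphi(y)\Phi(T_{Ry}\omega)\,dy$ converge almost surely to $\mathbb E\Phi\int\varphi$. By Egorov's theorem, any countable family of these averages converges uniformly on a set $\Omega$ with $(\mathbb Ef^4\,\mu(\Omega^c))^{1/2}\le\kappa-r^2$. We include convergence-determining families of $\varphi$ and $\Phi$, the weights $(1+|y|)^{-D-1}$ and $\phi^2$, and the variables $f^4$ and $(\phi_\rho*|f_a|^2)^2$ for all dyadic $\delta,\rho$.

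We claim that there are $R_0$ and $m_0$ with the following property:

*For $R\ge R_0$, any subset of $\{f_\omega:\omega\in\Omega\}$ lying in a $\|\cdot\|_R$-ball of radius $r$ is covered by $m_0$ balls of radius $r$ for $\|\cdot\|_{2R}$.*

The claim proves the lemma. These functions are precompact on $B_{2R_0}$, by elliptic regularity, so repeated doubling covers them by $R^M$ balls at scale $R$. Off $\Omega$ we use the codeword zero.

Suppose the claim fails along $R_n\to\infty$, with covering numbers tending to infinity. The norms $\|f_\omega\|_{2R_n}$ are bounded on $\Omega$, and a bounded set within $r_0$ of an $i$-dimensional subspace is covered by $C^i$ balls of radius $r$. We can therefore choose lists $\omega_{n,1},\omega_{n,2},\dots$ in $\Omega$, of lengths tending to infinity, such that:

- their waves lie in one $\|\cdot\|_{R_n}$-ball of radius $r$;
- each wave has $\|\cdot\|_{2R_n}$-distance at least $r_0$ from the span of its predecessors.

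Draw $y$ with density proportional to $(1+|y|)^{-D-1}$, and consider the law of $(y,(T_{R_ny}\omega_{n,i})_i)$. Its finite-dimensional marginals are tight. Ramsey's theorem and a diagonal argument let us thin the lists so that this law has a limit unchanged by passing to subsequences of the index $i$.

Given $y$, the limit $\lambda_y$ is stationary and has marginals $\mu$. By the de Finetti–Ryll-Nardzewski theorem [15], its coordinates are independent samples from a stationary random measure $\pi$. Call the corresponding waves $f^{(i)}$, and set
$$\theta(y)=\tfrac12\mathbb E_{\lambda_y}(f^{(1)}-f^{(2)})^2.$$
The mean squared distance of $m$ samples from their average is $(1-1/m)\theta(y)$, and that of one further sample is $(1+1/m)\theta(y)$. The two properties of the lists thus give
$$\frac1{|B_1|}\int_{B_1}\theta\le r^2<\kappa,\qquad\frac1{|B_2|}\int_{B_2}\theta\ge r_0^2>\kappa/2.\tag{10}$$

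Let $w$ be a fixed linear combination of the $f^{(i)}$, and let $w_n$ be the same combination of the $f_{\omega_{n,i}}$. Put
$$e(y)=\mathbb E_{\lambda_y}w^2,\qquad p_n(y)=\phi(y)\,(\phi_\rho*w_n^2)(R_ny),\qquad\rho\le\delta .$$
Expanding $w_n^2=\sum w_{n,a}\bar w_{n,b}$ gives $p_n=\sum p_{ab}$. By (5), only $|a-b|\le C$ contributes, and $\hat p_{ab}(\xi)$ is supported where $|\xi\cdot\delta a|\le C(\delta|\xi|+1)$. At most $C\delta^{1-D}(\delta+(1+|\xi|)^{-1})$ terms meet at any $\xi$. Hence
$$\limsup_n\int\frac{|\hat p_n(\xi)|^2\,d\xi}{\delta+(1+|\xi|)^{-1}}\le C\delta^{1-D}\sum_a\mathbb E(\phi_\rho*|f_a|^2)^2\le C'.\tag{11}$$
The last bound holds for $\rho$ small in terms of $\delta$, with $C'$ independent of $\delta$. Indeed, by ergodicity each of the $O(\delta^{1-D})$ summands tends to $(\mathbb E|f_a|^2)^2\le C\delta^{2D-2}$ as $\rho\to0$.

The transforms $\hat p_n$ converge pointwise and boundedly to $\widehat{\phi e}$. Fatou's lemma in (11), followed by $\delta\to0$, gives $\phi e\in H^{1/2}$. Using (11) to control large $\xi$ also gives
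$$\limsup_n\|p_n\|_2^2\le\|\phi e\|_2^2+C\delta .$$
On the other hand, with $\mathcal I$ the translation-invariant events, Fatou's lemma and Jensen's inequality give
$$\liminf_n\|p_n\|_2^2\ge\int\phi(y)^2\,\mathbb E_{\lambda_y}\big(\mathbb E_{\lambda_y}[w^2\mid\mathcal I]\big)^2dy .$$
Let $\delta\to0$. For almost every $y$, the invariant part of $w^2$ is constant.

Taking $w=f^{(1)}-f^{(2)}$ shows that $\mathbb E\Gamma_\pi(0,0)=\theta(y)$ on almost every ergodic component of $\pi$. By polarization, $(f^{(1)}-f^{(2)})(f^{(3)}-f^{(4)})$ has zero invariant part. Its autocorrelation is $4\mathbb E\Gamma_\pi(0,x)^2$, so (8) holds on almost every component. Each such component has mean $\mu$, since $\mu$ is ergodic. It is therefore a step of size $\theta(y)$.

Thus $\theta$ avoids $(\kappa/2,\kappa)$ almost everywhere, and by (10) it takes values on both sides of this interval on sets of positive measure. Truncation produces a nonconstant indicator function in $H^{1/2}(B_2)$. This is impossible, since a function $u$ on a ball with $\iint|u(x)-u(y)|\,|x-y|^{-D-1}<\infty$ is constant [16]. ∎

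We can now prove the theorem. Among the decompositions of $\psi$ in law as $g+h$, with independent waves and $g$ Gaussian, choose one maximizing $\mathbb Eg^2$. It exists by tightness. The wave $h=\mathbb E[\psi\mid h]$ is admissible.

It is also ergodic. The wave $g$ has continuous spectrum, so it is weakly mixing, and its sum with any ergodic component of $h$ is ergodic. Almost every such sum must have the law of $\psi$. Dividing characteristic functions shows that the components coincide.

Starting from $h$, take steps with sizes in $(\kappa/2,\kappa)$ until none is available. This ends after at most $2/\kappa$ steps. Lemma 6, applied to the last wave, gives
$$\mathcal E_h(R,M\log R)^{1/2}\le\kappa^{1/2}+\Big(\sum_j\theta_j\Big)^{1/2}$$
for some $M$ and all large $R$. As $\kappa\to0$ the sum must tend to zero, since otherwise Lemma 5 would split a further Gaussian wave from $h$. Hence $h$ is logarithmic.

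For (a), encoding $h$ alone gives the upper bound. For the lower bound, conditioning on $h$ gives $\mathcal E_\psi\ge\mathcal E_g$. Any wave $f$ and codebook $\mathcal C$ satisfy
$$\mathbb E\min_{u\in\mathcal C}\|f-u\|_R^2\ge\mathbb Ef^2-\mathbb E\max_{u\in\mathcal C}\big\langle f,u/\|u\|_R\big\rangle_R^2.\tag{12}$$
If $f$ has spectral measure at most $\sigma$, each inner product has variance at most $CR^{1-D}$. This follows from the trace inequality $\int|\hat u|^2d\sigma\le CR\int|u|^2$ for $u$ supported in $B_R$. For $f=g$, the last term in (12) is therefore $O((1+b)R^{1-D})$, which proves (a).

The same bound gives the forward implication in (b). Conversely, if $h\ne0$, encoding $h$ gives $\limsup\mathcal E_\psi(R,M\log R)<1$ for some $M$.

Finally, (3) with $p=4$ implies (2) with $\gamma=1$. For a codebook of $R^M$ words, (3) bounds the last term of (12) by $C_p'R^{2M/p+1-D}$, which tends to zero for large $p$. So (c) follows from (b). ∎

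We have thus replaced the demand of [5], that the ensemble be the least biased one, by a much weaker demand. Under ergodicity and (2), it is necessary and sufficient that $O(\log R)$ units of information capture no positive fraction of the intensity. No entropy growth occurs strictly between the orders $\log R$ and $R^{D-1}$.

Ergodicity cannot be omitted from (c), as Berry's wave times a bounded random amplitude shows. Nor can the sphere be replaced by an arbitrary curved surface. Let $u,u'$ be independent stationary complex Gaussian solutions of the free one-dimensional Schrödinger equation, with flat spectrum on an interval. Then $\operatorname{Re}\,u(x_1,t)u'(x_2,t)$ is ergodic, has bounded spectral density on two pieces of paraboloid, and satisfies (3) by hypercontractivity. Yet it is not Gaussian.

The argument does not decide whether (2) can be dropped, or whether the logarithmic part $h$ can be nonzero. Nor does it prove Berry's conjecture for a particular Hamiltonian. It reduces that task to showing that the limiting wave is ergodic, has the correlations (1), and obeys the upper bounds (3).
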